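# The Reifenberg theorem for almost splitting sets: the optimal number of sheets and a quadratic exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zang proved that a set which is $\delta$-close, in every ball, to at most $N$ parallel $k$-planes has a multivalued bi-Hölder parametrization when $\delta<\delta(n,N,\alpha)$. We prove this whenever $N\delta\le c(n)$, and show that it fails for $N\ge C/\delta$. We obtain the Hölder exponent $1-C(n)\delta^2\big(1+N/\log\frac1{N\delta}\big)$. The loss in the exponent has optimal order when $N\le\log(1/\delta)$. For $k=1$ it is optimal up to one logarithm in the whole range. We also prove a version with no bound on the number of planes, and a bi-Lipschitz version.

## 1. Introduction

Fix $1\le k<n$. Balls are open, $B_r=B(0,r)\subset\mathbb R^n$, $\mathbb R^k=\mathbb R^k\times\{0\}$ and $\mathbb D=B_1\cap\mathbb R^k$. The set $S$ is relatively closed in $B_2$.

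A *model for $S$ in a ball $B$ with error $h$* is a set $A=V+E$, where $V$ is a $k$-dimensional linear subspace and $E\subset V^\perp$ is closed, such that
$$\operatorname{dist}(x,A)\le h\quad(x\in S\cap B),\qquad \operatorname{dist}(a,S)\le h\quad(a\in A\cap B).$$
We call $S$ *$(\delta,N)$-splitting* if every ball $B(x,r)\subset B_2$ has a model with error $\delta r$ and $\#E\le N$. Zang's splitting Reifenberg condition [Z] is this property together with:

**(F)** $\mathbb R^k$ is a model in $B_2$ with error $2\delta$.

For $0\le\alpha<1$ put $\omega_\alpha(t)=\max(t,t^{1-\alpha})$, and let $K\ge1$. An *$(\alpha,K)$-parametrization* of $S$ is a map $\iota$ from $\mathbb D$ to the nonempty compact subsets of $S$, whose values cover $S\cap B_1$, such that
$$|\xi-\zeta|\le K\omega_\alpha\big(\operatorname{dist}(\iota(\xi),\iota(\zeta))\big),\qquad d_H(\iota(\xi),\iota(\zeta))\le K\omega_\alpha(|\xi-\zeta|).\tag{1}$$
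Since $\operatorname{dist}\le d_H$, such a map is bi-Hölder for the Hausdorff distance, with exponent $1-\alpha$.

### Previous results

The case $N=1$ is Reifenberg's theorem [R]. In that case Toro [T] obtained bi-Lipschitz parametrizations when the errors are square summable. This was refined by David and Toro [DT] and by Edelen, Naber and Valtorta [ENV]. The extensions to conical models in [DDT] and [LZ] do not cover unions of parallel planes. For $N\ge2$, the best result I know is the following.

**Theorem** (Zang [Z, Theorem 1.14 and §4.4]). *Given $\alpha>0$ and $N$, if $\delta<\delta(n,N,\alpha)$, then every $(\delta,N)$-splitting set satisfying (F) has an $(\alpha,1+C(n,N)\delta)$-parametrization.*

Zang's statement uses $d_H$ in both inequalities, but the proof gives the form (1). The dependence on $N$ is not made explicit. The proof uses a single model across more than $N$ consecutive scales, so it needs $\delta$ exponentially small in $N$. It gives $\alpha$ of size $C(n,N)\delta$.

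### New results

In the statements, $c$ and $C$ are positive constants depending only on $n$, and $\ell=\log\frac1{N\delta}$.

**Theorem 1.** *Let $S$ be $(\delta,N)$-splitting and satisfy (F), with $N\delta\le c$. Then $S$ has an $(\alpha,1+CN\delta)$-parametrization with*
$$\alpha=C\delta^2\,(1+N/\ell).\tag{2}$$
*Each $\iota(\xi)$ has Hausdorff dimension at most $\log N/\log\frac1{C\delta}$, and is a point if $N=1$.*

*Suppose also that balls of radius $r$ have models with at most $N$ planes and error $\theta(r)r$, where $\theta\le\delta$ is nondecreasing and $J=\delta^2+\int_0^2\theta(r)^2\,dr/r<\infty$. Then $S$ has a bi-Lipschitz parametrization, with $\alpha=0$ and $K=(1+CN\delta)e^{CNJ}$.*

The bound on $N$ can be replaced by a disconnectedness condition, as in the uniformly disconnected sets of [DS]. An *$s$-chain* is a finite sequence with steps of length at most $s$. A *$(\delta,\varepsilon)$-model* in a ball of radius $r$ is a model with error $\delta r$ in which every $5\delta r$-chain in $E$ has diameter at most $\varepsilon r$. We call $S$ *$(\delta,\varepsilon)$-layered* if every ball in $B_2$ has such a model.

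A $(\delta,N)$-splitting set is $(\delta,5N\delta)$-layered. Layered sets may need far more than $1/\delta$ planes: their cross-sections can be self-similar Cantor sets of any dimension below $n-k$.

**Theorem 2.** *Let $S$ be $(\delta,\varepsilon)$-layered with $\delta\le\varepsilon\le c$. Condition (F) is not assumed. Rotate so that the model in $B_2$ has direction $\mathbb R^k$, and let $P_0$ be the projection onto $\mathbb R^k$. Put $X=S\cap B_{3/2}$ and $\alpha=C\varepsilon\delta$. There is $\Phi:X\to\mathbb R^k$ such that:*

* *(a) $|\Phi-P_0|\le C\varepsilon\delta$;*
* *(b) $|\Phi(x)-\Phi(y)|\le(1+C\varepsilon)\,\omega_\alpha(|x-y|)$;*
* *(c) if $x\in X$, $u\in\mathbb R^k$ and $x,x+u\in B_{5/4}$, then some $y\in X$ satisfies $\Phi(y)=\Phi(x)+u$ and $|y-x|\le(1+C\delta)\,\omega_\alpha(|u|)$.*

Let $\alpha^*(N,\delta)$ be the infimum of those $\alpha$ for which there is a $K$ such that every $(\delta,N)$-splitting set satisfying (F) has an $(\alpha,K)$-parametrization.

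**Theorem 3.** *Let $\delta\le c$.*

* *(i) If $N\ge C/\delta$, some $(\delta,N)$-splitting set satisfying (F) has no $(\alpha,K)$-parametrization for any $\alpha<1$ and any $K$.*
* *(ii) If $N\delta\le c$, then $\alpha^*\ge c\delta^2$.*
* *(iii) If $N\delta\le c$ and $k=1$, then $\alpha^*\ge c\delta^2(1+N/\ell^2)$.*

So, for parametrizations in the sense of (1), the range in Theorem 1 is optimal up to the constant. Moreover $\alpha^*\asymp\delta^2$ when $N\le\log(1/\delta)$, and $\alpha^*\asymp\delta$ when $k=1$ and $N\delta$ is a fixed small constant. In between, the bounds for $k=1$ differ by at most a factor $C\ell$. I do not close this gap, and for $k\ge2$ I prove no lower bound beyond (ii).

**Method.** Like Zang, we average affine maps scale by scale. The new idea is to use one affine map for each chain component of each ball, instead of one for each ball. Each component is $C\varepsilon$-close to a single plane, so there are no bad scales. A tilt of size $\delta$ then costs only $C\varepsilon\delta$, which extends the Pythagorean gain of [T].

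## 2. Two lemmas on models

We write $P_V$ and $P_V^\perp$ for the orthogonal projections onto $V$ and $V^\perp$.

**Lemma 4.** *Take a model in $B\subset B_2$ with error $h$. Let $[b,b']$ be a segment in one of its planes whose closed $h$-neighbourhood lies in $B$. Then there are $y,y'\in S$ within $h$ of $b,b'$ respectively. Any two such points are joined by a $3h$-chain in $S$ inside that neighbourhood.*

*Proof.* Subdivide the segment into steps of length at most $h$, and move each subdivision point by at most $h$ into $S$. ∎

The extremal point argument in the next lemma comes from [Z, §3.1].

**Lemma 5.** *Let $x\in S$, and let $A=V+E$ and $A'=V'+E'$ be models in $B(x,r)\subset B_2$ with error $h\le r/100$. If all $5h$-chains in $E'$ have diameter at most $r/4$, then $\|P_V-P_{V'}\|\le16h/r$.*

*Proof.* Put $\pi=P_{V'}^\perp$. Let $E_0$ be a $5h$-chain component of $E'$ containing a point within $h$ of $\pi x$. It is compact, has diameter at most $r/4$, and has distance at least $5h$ from $E'\setminus E_0$.

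Take $v\in V$ with $|v|=r/4$, and let $e\in E_0$ maximize $\langle e,\pi v\rangle$. The point $P_{V'}x+e\in A'$ is within $r/4+h$ of $x$, so it is within $2h$ of some $b\in A$. The segment $[b,b+v]\subset A$ stays within $2h$ of $A'$. Its image under $\pi$ is connected and starts within $2h$ of $E_0$, so it stays within $2h$ of $E_0$.

Hence $|e+\pi v-e'|\le4h$ for some $e'\in E_0$, and
$$|\pi v|^2\le\langle e+\pi v-e',\pi v\rangle\le4h|\pi v|.$$
Finally, $\|P_V-P_{V'}\|=\|\pi P_V\|$ because $\dim V=\dim V'$. ∎

## 3. Construction of $\Phi$

Let $r_j=\lambda^j$, where $\lambda=\lambda(n)\le1/100$ is fixed below. Constants $C_0$ depend only on $n$ and not on $\lambda$. Constants $C$ may depend on $\lambda$. We take $\varepsilon$ small after choosing $\lambda$.

To include the bi-Lipschitz case, we allow numbers $\delta_j$ with $\delta_0=\delta$ and $\frac34\delta_j\le\delta_{j+1}\le\delta_j$. Put $\varepsilon_j=\varepsilon\delta_j/\delta$. We assume that each ball in $B_2$ of radius at most $8r_j$ has a $(\delta_j,\varepsilon_j)$-model. For the Hölder statements, $\delta_j=\delta$. For splitting sets, $\varepsilon=5N\delta$ and all models are chosen with at most $N$ planes.

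### Pieces

For $j\ge1$ choose a maximal $r_j$-separated subset of $X$. For each of its points $a$, fix a $(\delta_j,\varepsilon_j)$-model in $B(a,4r_j)$. Its error is $h_j=4\delta_jr_j$.

The $3h_j$-chain components of $X\cap B(a,4r_j)$ are the *pieces of level $j$ with centre $a$*. Pieces are labelled by their level and centre. For a piece $U$, let $V_U$ be the direction of its model and $P_U=P_{V_U}$. The only piece of level $0$ is $X$, with direction $\mathbb R^k$.

For $x\in X$ and $j\ge1$, define the thickness
$$w_j(x)=\delta_j+r_j^{-1}\sup\{|P_U^\perp(y-x)|:\ U\text{ has level }j,\ x,y\in U\}.$$
A $3h_j$-chain in $U$ projects to within $h_j$ of a $5h_j$-chain in the cross-section of the model. Therefore
$$w_j(x)\le13\varepsilon_j.\tag{3}$$
If $U$ and $U'$ contain $x$ and have levels in $\{j,j+1\}$, then
$$\|P_U-P_{U'}\|\le C\delta_j.\tag{4}$$
Indeed, Lemma 5 compares each direction with that of a $(\delta_j,\varepsilon_j)$-model in $B(x,8r_j)$, or with the model in $B_2$ if $j=0$.

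### Affine maps

At level $j\ge1$, take a smooth nonnegative partition of unity $(\psi_a)$ on the $r_j$-neighbourhood of $X$. We require $\psi_a=0$ outside $B(a,3r_j)$ and $\sum_a\|D^m\psi_a\|\le C_0r_j^{-m}$ for $m=1,2$. Write $\psi_U=\psi_a$ if $U$ has centre $a$. At level $0$ put $\psi_X=1$ and $f_X=P_0$.

Suppose affine maps $f_U:\mathbb R^n\to\mathbb R^k$ are defined at level $j$. For $x\in X$ put
$$F_{j,x}=\sum_{U\ni x,\ \text{level }j}\psi_Uf_U\quad\text{on }B(x,r_j),\qquad \Phi_j(x)=F_{j,x}(x).$$
The weights in this sum add up to $1$ on $B(x,r_j)$. For each piece $W$ of level $j+1$, choose $x_W\in W$ and set
$$f_W(y)=F_{j,x_W}(x_W)+DF_{j,x_W}(x_W)\,P_W(y-x_W).$$

The basic consistency property is
$$F_{j,x}=F_{j,x_W}\ \text{ on }B(x_W,r_{j+1})\qquad\text{for every }x\in W.\tag{5}$$
This is trivial for $j=0$. For $j\ge1$, suppose a level $j$ function $\psi_a$ is not identically zero on that ball. Then $W\subset B(a,4r_j)$. Since $W$ is $3h_j$-chain connected, it lies in a single piece with centre $a$. This proves (5).

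Write $L_U=Df_U$, so that $L_U=L_UP_U$.

**Proposition 6.** *Each $L_U|_{V_U}$ has an inverse $T_U:\mathbb R^k\to V_U$. If $x\in U\cap W$, where $U$ has level $j$ and $W$ has level $j+1$, and $u\ne0$, then*
$$|T_U(\Phi_j(x)-f_U(x))|+|T_U(\Phi_{j+1}(x)-\Phi_j(x))|\le C\varepsilon_j\delta_jr_j,\tag{6}$$
$$\tfrac12|T_Uu|\le|T_Wu|\le2|T_Uu|,\tag{7}$$
$$\Big|\log\frac{|T_Uu|}{|u|}\Big|\le C\sum_{i=1}^j\delta_iw_i(x).\tag{8}$$

*Proof.* Fix $x$ and arbitrary pieces $U_j\ni x$, one at each level. Denote their data by $V_j,P_j,f_j,L_j,T_j$. Put $\eta_j=\delta_jw_j(x)$, so that $\delta_j^2\le\eta_j\le13\varepsilon_j\delta_j$.

Once $T_j$ exists we have $T_jL_j=P_j$. For level $j$ pieces $U\ni x$, define
$$g_U(z)=T_j(f_U-f_j)(x+z),\qquad e_j=\max_U\big(r_j^{-1}|g_U(0)|+\|Dg_UP_j\|\big).$$
We show by induction that $T_j$ exists, that $e_j$ is below a small dimensional constant, and that
$$e_{j+1}\le\tfrac14e_j+C\eta_{j+1}.\tag{9}$$
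At level $0$ we have $T_0=\mathrm{id}$ and $e_0=0$.

*Step 1: separating the normal part.* We have $Dg_UP_j^\perp=T_jL_UP_UP_j^\perp$. By (4),
$$\|Dg_UP_j^\perp\|\le C\delta_j\|T_jL_U\|\le C\delta_j\big(1+e_j+\|Dg_UP_j^\perp\|\big).$$
Thus $\|Dg_UP_j^\perp\|\le C\delta_j$. For $|z|<r_j$ write
$$T_j\big(F_{j,x}(x+z)-f_j(x)\big)=G(z)+H(z)P_j^\perp z,$$
where
$$G(z)=P_jz+\sum_U\psi_U(x+z)\,g_U(P_jz),\qquad H(z)=\sum_U\psi_U(x+z)\,Dg_UP_j^\perp.$$
Then
$$|G(0)|\le e_jr_j,\qquad\|DG-P_j\|+r_j\|D^2G\|\le C_0e_j,\qquad\|H\|+r_j\|DH\|\le C\delta_j.\tag{10}$$

*Step 2: the next affine maps.* Put $Q=DG(0)$, $r=r_{j+1}$, $w=w_{j+1}(x)$ and $\eta=\eta_{j+1}$. Let $\mathcal E$ denote any quantity of norm at most $C_0\lambda e_j+C\eta$.

Take any piece $W\ni x$ of level $j+1$, and put $z=x_W-x$. By (4) and (10),
$$|z|\le8r,\qquad|P_W^\perp z|\le wr,\qquad|P_j^\perp z|\le Cwr,\qquad\|QP_W^\perp\|\le C_0e_j+C\delta_j.$$
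By (5), we may compute $f_W$ from $F_{j,x}$. This gives
$$T_jL_W=DG(z)P_W+\big(DH(z)[P_W\,\cdot\,]\big)P_j^\perp z+H(z)P_j^\perp P_W=QP_W+\mathcal E,$$
since the three errors are at most $C_0\lambda e_j$, $C\delta_jw$ and $C\delta_j^2$.

For small $\varepsilon$ we have $w\le\lambda$ and $\|P_W^\perp P_{j+1}\|\le C\delta_j\le\lambda$. Therefore
$$(T_jL_W-Q)P_{j+1}=-QP_W^\perp P_{j+1}+\mathcal E=\mathcal E.\tag{11}$$
Taylor's formula for $G$ also gives
$$\begin{aligned}T_j(f_W(x)-\Phi_j(x))&=G(z)-G(0)+H(z)P_j^\perp z-T_jL_Wz\\&=QP_W^\perp z+r\mathcal E=r\mathcal E.\end{aligned}\tag{12}$$

*Step 3: closing the induction.* Let $M=T_jL_{j+1}|_{V_{j+1}}:V_{j+1}\to V_j$. For $v\in V_{j+1}$, Pythagoras and (4) give $|v|\ge|P_jv|\ge(1-C\delta_j^2)|v|$. By (10) and (11),
$$\big||Mv|-|v|\big|\le(C_0e_j+C\eta)|v|\le\tfrac12|v|.\tag{13}$$
So $T_{j+1}=M^{-1}T_j$ exists, and (7) holds.

Subtract (11) and (12) for $U_{j+1}$ from the same formulas for $W$, and apply $M^{-1}$. This gives $e_{j+1}\le C_0\lambda e_j+C\eta$. Fix $\lambda$ with $C_0\lambda\le\frac14$. Then (9) holds, and $e_{j+1}$ stays small when $\varepsilon$ is small.

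Since $\varepsilon_j\delta_j\le\frac{16}9\varepsilon_{j+1}\delta_{j+1}$, the recursion (9) implies
$$e_j\le C\varepsilon_j\delta_j,\qquad\sum_{i\le j}e_i\le C\sum_{i=1}^j\eta_i.$$
Now (8) follows from (13). Finally, $T_j(\Phi_j(x)-f_j(x))=G(0)$, and $\Phi_{j+1}(x)$ is a convex combination of the $f_W(x)$. So (10) and (12) give (6). ∎

By (6) and (7), the maps $\Phi_j$ converge to a map $\Phi$, and $|T_U(\Phi-f_U)|\le C\varepsilon_j\delta_jr_j$ on each piece $U$ of level $j$. For $j=0$ this is Theorem 2(a). In general it gives
$$\big|T_U(\Phi(y)-\Phi(x))-P_U(y-x)\big|\le C\varepsilon\delta_jr_j\qquad(x,y\in U).\tag{14}$$

## 4. Bounding the distortion

For a splitting set, the thickness can be of order $N\delta$ at one scale. The next lemma shows that a block of about $\ell$ consecutive scales must share the same $N$ planes.

**Lemma 7.** *Let $S$ be $(\delta,N)$-splitting, with $\delta_j=\delta$ and $\varepsilon=5N\delta$. If $1\le p\le q$ and $r_q\ge\sqrt\varepsilon\,r_p$, then*
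$$\sum_{j=p}^qw_j(x)\le C\delta\,(N+q-p+1).$$

*Proof.* Let $A_*$ be a model in $B(x,r_q)$ with at most $N$ planes, error $\delta r_q$ and projection $P_*$. Put $\rho(y)=|P_*^\perp(y-x)|$ and $Z=\rho(A_*)$. Then $\#Z\le N$.

Fix $j\in[p,q]$. Let $A'$ be a $(\delta,\varepsilon)$-model in $B(x,8r_j)$, with projection $P'$. Its error is $2h_j$. Let $U\ni x$ have level $j$. Lemma 5 gives
$$\|P'-P_U\|\le C\delta,\qquad\|P'-P_*\|\le C\sqrt\varepsilon\le\tfrac12.$$

For $y\in U$, take a $3h_j$-chain $(x_i)$ in $U$ from $x$ to $y$, and put $x_i'=x+P'^\perp(x_i-x)$. By (3), $|x_i'-x|\le C\varepsilon r_j\le r_q/4$. Each $x_i'$ is within $2h_j$ of $A'$, hence within $4h_j$ of $S$, hence within $5h_j$ of $A_*$.

So the numbers $\rho(x_i')$ form a $3h_j$-chain within $5h_j$ of $Z$. This chain starts at $0$ and ends at a value at least $\frac12|P_U^\perp(y-x)|-Ch_j$. Consequently every point of $[0,w_j(x)r_j/2]$ is within $Ch_j$ of $Z$.

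Put $b_j=\max_{j\le i\le q}w_i(x)r_i/2$ and $b_{q+1}=0$. Every point of $[0,b_j]$ is within $Ch_j$ of $Z$. If $n_j=\#(Z\cap(b_{j+1},b_j))$, it follows that $b_j-b_{j+1}\le Ch_j(n_j+1)$. These intervals are disjoint, and $h_{j+1}=\lambda h_j$. Hence
$$(1-\lambda)\sum_{j=p}^q\frac{b_j}{h_j}\le\sum_{j=p}^q\frac{b_j-b_{j+1}}{h_j}\le C(N+q-p+1).$$
Since $b_j/h_j\ge w_j(x)/(8\delta)$, the lemma follows. ∎

We deduce that, for every piece $U$ of level $j$,
$$K_0^{-1}r_j^{\alpha}|u|\le|T_Uu|\le K_0r_j^{-\alpha}|u|,\tag{15}$$
with the following values of $K_0$ and $\alpha$.

* **Layered sets.** By (3) and (8), we may take $K_0=1$ and $\alpha=C\varepsilon\delta$.
* **Splitting sets.** Lemma 7 allows blocks of at least $\ell/C$ levels. Summing over blocks gives $\sum_{i=1}^jw_i\le C\delta(N+j+jN/\ell)$. So we may take $K_0=e^{CN\delta^2}\le1+C\delta$ and $\alpha$ as in (2).
* **Square summable errors.** Put $\theta_0=\delta$, $\theta_i=\theta(8r_i)$ for $i\ge1$, and $\delta_j=\max_{i\le j}(3/4)^{j-i}\theta_i$. This sequence satisfies the assumptions of §3, and $\sum\delta_j^2\le C\sum\theta_i^2\le CJ$. By (3) and (8), we may take $K_0=e^{CNJ}$ and $\alpha=0$.

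## 5. Proofs of Theorems 1 and 2

We prove (b) and (c) in all three cases, with an extra factor $K_0$ on the right-hand sides.

**Proof of (b).** Let $d=|x-y|>0$. Let $j$ be the largest positive integer with $d\le3h_j$, or $j=0$ if there is none. Then $x$ and $y$ lie in a common piece $U$ of level $j$. Also $d>3h_{j+1}$, so $\delta_jr_j\le Cd$. By (14),
$$|T_U(\Phi(y)-\Phi(x))|\le(1+C\varepsilon)d.$$
Either $j=0$ or $d\le r_j$, so (15) gives $|\Phi(y)-\Phi(x)|\le K_0(1+C\varepsilon)\omega_\alpha(d)$.

**Proof of (c).** Assume $u\ne0$, and put $\xi=\Phi(x)+u$. Call a piece of level $j$ *central at $z$* if it contains $z$ and either $j=0$ or its centre is within $r_j$ of $z$. Every $z\in X$ has central pieces at all levels.

We use the following correction step. Let $U$ be central at $z$, of level $j$, and put $v=T_U(\xi-\Phi(z))$. Suppose that either

* $j\ge1$, $|v|\le r_j$ and $z\in B_{7/5}$, or
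* $j=0$ and $z,z+v\in B_{5/4}$.

Apply Lemma 4 to $[b,b+v]$, where $b$ is a nearest point to $z$ in the model. It gives $z'\in U$ with $|z'-z-v|\le C\delta r_j$. By (14), $|T_U(\xi-\Phi(z'))|\le C\delta r_j$. If $W$ is central at $z'$ and has level $j+1$, then (7) gives
$$|T_W(\xi-\Phi(z'))|\le2C\delta r_j\le r_{j+1}.$$
So the step can be repeated at level $j+1$, as long as the points stay in $B_{7/5}$.

Choose pieces $U_i$ central at $x$. Let $j$ be the largest positive integer with $|T_{U_j}u|\le r_j$, or $j=0$ if there is none. By (7), $j$ is finite and $\rho:=|T_{U_j}u|\ge r_j/C$.

Start the corrections at $x$ and level $j$. The first step ends within $C\delta r_j$ of $x+T_{U_j}u$, and the later steps have total length at most $C\delta r_j$. So the points stay in $B_{7/5}$ and converge to some $y\in X$ with $|y-x|\le(1+C\delta)\rho$. After the step at level $i$, the error in $\Phi$ is at most $C2^i\delta r_i$. Hence $\Phi(y)=\xi$ by (b).

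If $j=0$, then $\rho=|u|$. Otherwise $\rho\le K_0r_j^{-\alpha}|u|\le K_0\rho^{-\alpha}|u|$. In both cases $\rho\le K_0\omega_\alpha(|u|)$. This proves (c) and Theorem 2. ∎

**Proof of Theorem 1.** Use $\mathbb R^k$ as the model in $B_2$. By (F) and (a), $|\Phi(x)-x|\le C\delta$. With this constant put $\kappa=1+C\delta$, and define
$$\iota(\xi)=\Phi^{-1}(\kappa\xi).$$
These sets are compact and cover $S\cap B_1$. They are nonempty by (c), applied at a point of $S$ near $0$. The first inequality in (1) follows from (b). The second follows from (c) with $x\in\iota(\xi)$ and $u=\kappa(\zeta-\xi)$.

For the dimension bound, let $x\in\iota(\xi)$ and $r_{j+1}<r\le r_j$ with $j\ge1$. Take a level $j$ centre within $r_j$ of $x$. Suppose two points of $\iota(\xi)\cap B(x,r)$ are within $h_j$ of the same plane of its model. By Lemma 4 they lie in the same piece, so by (14) they are at distance at most $C\delta r$.

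Thus $\iota(\xi)\cap B(x,r)$ is covered by $N$ balls of radius $C\delta r$ centred on $\iota(\xi)$. Since $\operatorname{diam}\iota(\xi)<r_1$, iteration gives the dimension bound, and gives a single point if $N=1$. ∎

## 6. Proof of Theorem 3

Notation in this section is independent of §§3–5. A parametrization defines a map $\Phi$ on $\bigcup_\xi\iota(\xi)$ by the rule $x\in\iota(\Phi(x))$. By (1), $\Phi$ is $(1-\alpha)$-Hölder, and its restriction to $S\cap B_1$ is an open map.

Each example has the form $S=\tilde S\cap B_2$, with $\tilde S\subset\mathbb R^{k+1}\subset\mathbb R^n$ closed. It suffices to find models for $\tilde S$ with error $C\delta r$ in balls centred on $\tilde S$, for these reasons:

* A ball meeting $\tilde S$ lies in a ball of twice the radius centred on $\tilde S$. In other balls we take $E=\emptyset$.
* In each example, $\operatorname{dist}(z,S)\le C\operatorname{dist}(z,B_2)$ for $z\in\tilde S\cap B_3$. To see this, shrink $z$ towards $0$; in (ii), if the planar component has norm at most $1$, shrink only the other component. So truncation multiplies errors by a constant.
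* Constants are absorbed by replacing $\delta$ with $\delta/C$.

### (i) An isolated sphere

Put $\rho=\delta/2$ and
$$\tilde S=(\mathbb R^k\times[-\delta,\delta])\setminus\{y:\ 0<\big||y|-\rho\big|<\delta^2\rho\}.$$
If $r\ge\delta\rho$, or if $B(x,r)$ misses the removed set, the slab is a model with error $\delta r$.

Otherwise, in $B(x,2r)$ we have $\tilde S=\{y:|y|\in R\}$ for a closed set $R\subset\mathbb R$. On that ball,
$$\big||y|-\langle y,x/|x|\rangle\big|\le Cr^2/\rho\le C\delta r.$$
So $\{y\in\mathbb R^{k+1}:\langle y,x/|x|\rangle\in R\}$ is a model with error $C\delta r$.

In both cases the cross-section lies in a line. Replacing its relevant part by a $\delta r$-net leaves at most $C/\delta$ planes. Condition (F) is clear.

The sphere $\{|y|=\rho\}$ is compact and open in $S$. Its image under $\Phi$ would be a nonempty compact open subset of $\mathbb R^k$, which is impossible. ∎

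### (ii) A snowflake

Let $\Gamma\subset\mathbb R^2$ be the Koch arc with angle $\delta$ over $[-\frac14,\frac14]$, extended by two horizontal rays. We use two standard facts about it. First, $\Gamma$ is $C\delta$-Reifenberg flat and within Hausdorff distance $C\delta$ of the axis. Second, its natural parameter $\pi:\Gamma\to[0,1]$, taken constant on each ray, satisfies $|\pi(x)-\pi(y)|\le C|x-y|^s$, where
$$s=\frac{\log4}{\log(2+2\cos\delta)}\ge1+c\delta^2.$$
Take $\tilde S=\Gamma\times\mathbb R^{k-1}$, and regard $\pi$ as a function on it.

Suppose there is a parametrization with $s(1-\alpha)>1$. Fix $x\in S\cap B_1$ with $\pi(x)=\frac12$, and fix $\zeta\in\mathbb D$. Divide $[\Phi(x),\zeta]$ into $m$ equal parts and apply (1) successively. This gives $y_m\in\iota(\zeta)$ with
$$|\pi(y_m)-\tfrac12|\le Cm(Km^{\alpha-1})^s\longrightarrow0.$$
So every $\iota(\zeta)$ meets the $(k-1)$-plane $\pi^{-1}(\frac12)$. The $(1-\alpha)$-Hölder map $\Phi$ therefore sends a subset of this plane onto $\mathbb D$, which forces $k(1-\alpha)\le k-1$.

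Thus every parametrization has $\alpha\ge\min(1/k,\,1-1/s)\ge c\delta^2$. ∎

### (iii) A long curve hidden among many sheets

Let $q\ge4$ be an even integer such that $\varphi=q\delta$ is small, and put $\ell_0=\log(1/\varphi)$. We construct planar $(C\delta,Cq\ell_0)$-splitting sets that force
$$\alpha\ge cq\delta^2/\ell_0.\tag{16}$$

This suffices. If $N\le\ell^2$, then (iii) follows from (ii). Otherwise run the construction with $\delta/C_1$ in place of $\delta$, and with an even $q$ comparable to $N/(C_2\ell)$, where $C_1,C_2$ are large constants. For small $N\delta$ we have $q\ge4$ and $\ell\le\ell_0\le2\ell$. The sets are then $(\delta,N)$-splitting, and (16) gives $\alpha\ge cN\delta^2/\ell^2$.

**Step 1: a slope field.** Put
$$t_0=\delta\varphi^q,\qquad t_*=t_0/q,\qquad\sigma=\delta t_*/10,\qquad L=\lceil100/(\delta\sigma)\rceil.$$
Let $f$ be the piecewise affine interpolant, on $q^{-1}\mathbb Z$, of $\frac\varphi4\sin^2(\pi x)\mathbf 1_{[0,L]}(x)$. With $f'$ the right derivative,
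$$|f|,|f'|\le\varphi,\qquad|f'(x)-f'(x')|\le C(\varphi|x-x'|+\delta).$$

Let $g$ be continuous, equal to $1$ on $[0,t_0]$, equal to $0$ on $[\delta,\infty)$, and affine in $\log t$ in between. Then $\varphi|g(t)-g(t')|\le\delta|\log(t/t')|/\ell_0$. Put $s(x,t)=g(t)f'(x)$. Since $g(t)=0$ for $t\ge\delta$,
$$|s(x,t)-s(x',t')|\le C\delta\quad\text{if }\ \varphi^2\le t/t'\le\varphi^{-2}\ \text{ and }\ \varphi|x-x'|\le t.\tag{17}$$
For $z=(x,y)$ write $t(z)=|y-f(x)|$ and $s(z)=s(x,t(z))$.

**Step 2: a network following the field.** Let $\Pi=\{|y|\le1\}$. For $j\ge-1$ put $\rho_j=2^{-j}/(100\varphi)$ and $\Lambda_j=\rho_j\mathbb Z\times\delta\rho_j\mathbb Z$. A point $z\in\Pi$ has *level* $j\ge0$ if $2^{-j}\le t(z)<2^{1-j}$. It is a *node* if also $z\in\Lambda_j$.

For any $z=(x,y)$ of level $j$, define $z^\pm=(x^\pm,y^\pm)\in\Lambda_{j-1}$ as follows. Choose $x^\pm\in2\rho_j\mathbb Z$ with $\rho_j\le\pm(x^\pm-x)\le3\rho_j$. Let $y^\pm$ be a nearest point of $2\delta\rho_j\mathbb Z$ to $y+s(z)(x^\pm-x)$.

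The segment $[z,z^\pm]$ has slope within $\delta$ of $s(z)$, and $t$ varies along it by less than $2^{-j}/10$. The segment lies in $\Pi$: if $s(z)\ne0$ then $t(z)<\delta$, and if $s(z)=0$ we use $\pm1\in2\delta\rho_j\mathbb Z$. The level of $z^\pm$ is at least $j-1$, so $z^\pm$ is a node.

When $z$ is itself a node, call $[z,z^\pm]$ *edges of level $j$*. Let $M_0$ consist of $\{t=0\}$, $\{t=t_*\}$, and the parts of all edges lying in $\{t\ge t_*\}$. This union is locally finite, so $M_0$ is closed. It has three properties.

* **(M1)** Each point of $M_0$ lies on a *track*. This means a piecewise affine graph over $\mathbb R$, contained in $M_0$, whose slope is at most $2\varphi$ in absolute value and within $C\delta$ of $s$. To obtain one, follow edges in both directions, switch to $\{t=t_*\}$ on reaching it, and use (17).
* **(M2)** Each $z\in\Pi$ is within vertical distance $C(t(z)+t_0)/q$ of $M_0$. If $t(z)\le2t_*$, use $\{t=0\}$. Otherwise $z^-\in M_0$, and by (17) a track through $z^-$ passes within $C\delta\rho_j\le Ct(z)/q$ of $z$.
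* **(M3)** A vertical strip of width at most $100\rho_j$ meets at most $Cq$ edges of level $j$. This holds because a vertical line contains at most $Cq$ nodes of level $j$.

**Step 3: the splitting property.** We claim that $Y=M_0$ has the following property.

$(*)$ For every square $Q$ with centre $z_0=(x_0,y_0)$ and half-side $r$, there is $s_0\in[-1,1]$ such that:

1. The line of slope $s_0$ through any point of $Y\cap Q$ stays within vertical distance $C\delta r$ of $Y$ for $|x-x_0|\le r$.
2. The values of $y-s_0x$ on $Y\cap Q$ are covered by $Cq\ell_0$ intervals of length $C\delta r$.

Choosing one such line for each interval gives a model with $Cq\ell_0$ lines.

To prove $(*)$, put $\hat t=\max(t,\varphi r)$ and $s_0=s(x_0,\hat t(z_0))$. On $Q'=\{|x-x_0|\le r,\ |y-y_0|\le2r\}$, any two values of $\hat t$ have ratio at most $6/\varphi$. By (17), $|s(z)-s_0|\le C\delta$ at every $z\in Q'$ with $t(z)\ge\varphi r$. If $\varphi r\le t_0$, this holds on all of $Q'$.

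Let $z\in M_0\cap Q$. Over $|x-x_0|\le r$, a track through $z$ stays in $Q'$, and $t$ changes along it by at most $6\varphi r$. If $t(z)\ge10\varphi r$ or $\varphi r\le t_0$, this track proves the first assertion.

Otherwise $t\le14\varphi r$ along the line through $z$. The line stays in $\Pi$, because $s_0\ne0$ implies $\varphi r<\delta$. By (M2), it is within $C\varphi r/q=C\delta r$ of $M_0$.

For the second assertion, the points with $t<10\varphi r$ contribute an interval of length $C\varphi r=Cq\delta r$. The other points lie on the two curves $\{t=t_*\}$, or on edges of at most $C\ell_0$ levels, all with $\rho_j\ge r/25$. By (M3) there are at most $Cq\ell_0$ such edges. Each contributing edge or curve has slope within $C\delta$ of $s_0$, so it contributes one interval. This proves $(*)$.

Now taper the network. Put $\chi(x)=(1-\delta\operatorname{dist}(x,[0,L]))_+$ and
$$M=\{(x,\chi(x)y):(x,y)\in M_0\}.$$
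Then $M$ also satisfies $(*)$. Indeed, replacing $\chi$ by $\chi_0=\chi(x_0)$ moves points over $|x-x_0|\le r$ vertically by at most $\delta r$. If $\chi_0=0$, take $s_0=0$. Otherwise apply $(*)$ for $M_0$ to the square with centre $(x_0,y_0/\chi_0)$ and half-side $2r/\chi_0$, and multiply ordinates by $\chi_0$.

**Step 4: iteration.** The set $M$ is the graph of $f$ together with a compact set
$$H\subset\Omega\cap\{t\ge\chi t_*\},\qquad\Omega=[-1/\delta,\,L+1/\delta]\times[-1,1].$$
The set $H$ meets the graph only over $-1/\delta$ and $L+1/\delta$.

Let $I_0=[-L,2L]\times\{0\}$, and let $\gamma$ be the graph of $f$ over it. Regard $\gamma$ as a polygon with vertices $v_0,\dots,v_p$ over
$$-L,\quad-1/\delta,\quad\text{the points of }q^{-1}\mathbb Z\cap[0,L],\quad L+1/\delta,\quad2L.$$
Thus $H$ is attached at $v_1$ and $v_{p-1}$. On each of the $L$ unit intervals of $[0,L]$, the function $f$ rises from $0$ to $\varphi/4$ and returns. So $\gamma$ has length at least $(1+c\varphi^2)|I_0|$. Each side has length between $\mu|I_0|$ and $|I_0|/3$, where $\mu=1/(3qL)$. Note that $\log(1/\mu)\le Cq\ell_0$.

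For a segment $I$, let $R(I)$ be the open rhombus with diagonal $I$ and other diagonal of length $\sigma|I|$. The rhombi of the sides $I$ of $\gamma$ lie over disjoint intervals. By the choice of $\sigma$ and $L$, each lies in $R(I_0)$ and meets $M$ only in $I$. Also, $R(I_0)$ contains the $10/\delta$-neighbourhood of $\Omega$.

Start with the horizontal axis, and declare $[-\frac12,\frac12]$ active. A *substitution* replaces an active segment $I$ by the image of $\gamma\cup H$ under a similarity taking $I_0$ to $I$. The images of the sides of $\gamma$ become active. Let $b_I$ be the ratio of this similarity and $\Omega_I$ the image of $\Omega$. The substitution changes the set only in $\Omega_I$, and by Hausdorff distance at most $b_I$. Let $\tilde S_m$ be the result of $m$ rounds of substitutions. It is within Hausdorff distance $\delta$ of the axis.

Given $B=B(z,r)$, let $S'$ be obtained by performing only those substitutions with $b_I>\delta r$. Then $d_H(S',\tilde S_m)\le2\delta r$. If none of their sets $\Omega_I$ meets $2B$, then $S'$ agrees with the axis in $2B$.

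Otherwise choose, among those that meet $2B$, an $\Omega_I$ of the latest generation. Since $4r<10b_I/\delta$, we have $2B\subset R(I)$. No later substitution in $S'$ affects $2B$, so $S'$ agrees there with a similar copy of $M$.

In both cases $\tilde S_m$ has a model in $B$ with error $C\delta r$ and at most $Cq\ell_0$ lines, uniformly in $m$.

**Step 5: the lower bound.** Suppose every $S_m=\tilde S_m\cap B_2$ has an $(\alpha,K)$-parametrization. We may assume $\alpha\le\frac12$. The map $\Phi:S_m\cap B_1\to(-1,1)$ is open, so it has no local extrema. Hence, if a compact set $Y\subset S_m\cap B_1$ becomes open in $S_m$ after removing two of its points, then $\Phi(Y)$ lies between the values at those two points.

Consider one substitution, and denote its vertices again by $v_0,\dots,v_p$. Apply this observation to the following sets, each taken with all later substitutions performed:

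* the whole copy of $\gamma\cup H$, with the points $v_0,v_p$;
* that copy without its first side, with the points $v_1,v_p$;
* the part of $\gamma$ from $v_i$ to $v_{p-1}$, with its endpoints, for $1\le i\le p-2$.

It follows that $\Phi(v_0),\dots,\Phi(v_p)$ is monotone. On each final active segment, $\Phi$ also lies between its endpoint values. Therefore $\sum_I\operatorname{osc}_I\Phi\le2$, where the sum runs over the final active segments.

The closed ball of radius $\sigma|I|/4$ about the midpoint of such an $I$ meets $S_m$ only in $I$. By the second inequality in (1), and since $|I|\ge\mu^m$,
$$\operatorname{osc}_I\Phi\ge\Big(\frac{\sigma|I|}{4K}\Big)^{1/(1-\alpha)}\ge\Big(\frac{\sigma}{4K}\Big)^2\mu^{2\alpha m}|I|.$$
Summing over $I$ gives
$$\big((1+c\varphi^2)\mu^{2\alpha}\big)^m\le2(4K/\sigma)^2\qquad\text{for all }m.$$
Hence $\alpha\ge c\varphi^2/\log(1/\mu)\ge cq\delta^2/\ell_0$. This is (16), and Theorem 3 is proved. ∎
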